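\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\rG}{{\rm G}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\U}{{\rm U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
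\newtheorem{remark}{Remark}

\title[Existence and flexibility of DT-instantons]{Existence and flexibility of DT-instantons on symplectic and almost Hermitian $6$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The DT-instanton equations extend the Hermitian-Yang-Mills equations to almost Hermitian $6$-manifolds. They were proposed as a route to Donaldson-Thomas invariants of symplectic manifolds, but outside K\"ahler geometry solutions have been known only in special situations.

We prove that every principal bundle with compact connected semisimple structure group, over every closed almost Hermitian $6$-manifold, carries an irreducible DT-instanton after a $C^0$-small change of the almost complex structure. The $2$-form is kept fixed, so this applies to all closed symplectic $6$-manifolds. For a simple group, the solution can be made unobstructed exactly when the expected dimension is nonnegative. These results follow from an approximation theorem: every connection with primitive curvature is a uniform limit of such DT-instantons.
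\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

On a compact K\"ahler manifold, irreducible Hermitian-Yang-Mills (HYM) connections correspond to stable holomorphic bundles \cite{D,UY}, and the Bogomolov inequality restricts the topology of the bundles carrying them. On a general almost Hermitian $6$-manifold the HYM equations are overdetermined. The DT-instanton equations repair this by adding a Higgs field. They go back to Thomas \cite{Th1}, and were developed by Tanaka \cite{Ta1,Ta2} with the aim of showing that the invariants of \cite{DT,Th2} are symplectic invariants.

Some of the formal theory is in place. Tanaka constructed Kuranishi models \cite{Ta1}, Joyce, Tanaka and Upmeier oriented the moduli spaces \cite{JTU}, and Gutwein and Wang gave a Fredholm theory for solutions with conical singularities \cite{GW}. Much less is known about existence. On K\"ahler threefolds there is a Hitchin-Kobayashi correspondence \cite{Ta1}. The closest work to the present one is that of Ball and Oliveira \cite{BO}. They found the first compact examples in which the Higgs field enters the $(0,2)$-part of the equations, namely invariant solutions on three $\SO(3)$-bundles over the flag manifold $\SU(3)/T^2$. We know of no earlier existence theorem which applies to a general symplectic $6$-manifold.

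This paper solves the existence problem for all manifolds and all bundles, when the $2$-form is fixed and the compatible almost complex structure may vary. This is the setting in which a symplectic invariant would have to be defined. It turns out that there is no obstruction at all to existence, and that the index is the only obstruction to the existence of unobstructed solutions.

\subsection{The DT-instanton equations}

Throughout, $X$ is a closed connected $6$-manifold with a nondegenerate $2$-form $\omega$, which need not be closed. We write $\cJ(\omega)$ for the space of smooth $\omega$-compatible almost complex structures, and fix $J\in\cJ(\omega)$. Let $\rG$ be a nontrivial compact connected semisimple Lie group and $P\to X$ a principal $\rG$-bundle. A \emph{DT-instanton} consists of a smooth connection $A$ on $P$ and a form $u\in\Omega^{0,3}(X,\fg_P^\C)$ with
\begin{align}
F_A^{0,2}&=\delbar_A^*u,\label{eq:DT1}\\
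\Lambda F_A&=\ast[u\wedge\bar u].\label{eq:DT2}
\end{align}
As in \cite{BO}, $\delbar_A^*=-\ast\del_A\ast$ and $\Lambda F=\ast(F\wedge\omega^2)$. We call a connection, or a DT-instanton, \emph{irreducible} if the only gauge transformations preserving the connection are central. A DT-instanton is \emph{unobstructed} if the linearization of the equations is surjective. The expected dimension of the moduli space is
\begin{equation}\label{eq:dim}
d(P)=-\Big\langle c_1(X)\,p_1(\fg_P)+\frac{\dim\fg}{12}\,c_1(X)\,c_2(X),\,[X]\Big\rangle .
\end{equation}
Near an irreducible unobstructed solution the moduli space is a manifold of this dimension, and the solution persists under $C^1$-small changes of $(\omega,J)$.

\subsection{Main results}

\begin{theorem}\label{thm:existence}
Let $\rG$ be simple and $P$ any principal $\rG$-bundle over $X$. Every $C^0$-neighbourhood of $J$ in $\cJ(\omega)$ contains a structure for which $P$ carries an irreducible DT-instanton with $\delbar_A^*u\neq0$. The structure and the solution can be chosen so that the solution is unobstructed if and only if $d(P)\geq0$.
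\end{theorem}

We can also prescribe where the solutions lie.

\begin{theorem}\label{thm:approx}
A smooth connection $A_0$ on $P$ satisfies $F_{A_0}\wedge\omega^2=0$ if and only if there are $J_n\in\cJ(\omega)$ and DT-instantons $(A_n,u_n)$ for $(\omega,J_n)$ such that
$$(J_n,A_n,u_n)\longrightarrow(J,A_0,0)\quad\text{in }C^0.$$
\end{theorem}

So the integrability condition $F_A^{0,2}=0$ leaves no trace in the uniform limit. Both statements are contained in theorem \ref{thm:main}. The case $c_1(X)=0$ is that of the original DT-invariant, and there we obtain the following.

\begin{corollary}\label{cor:CY}
Suppose $c_1(X)=0$. Let $P$ be any principal $\rG$-bundle and $N$ a positive integer. Every $C^0$-neighbourhood of $J$ contains a nonempty $C^1$-open subset of $\cJ(\omega)$ on which $P$ carries $N$ pairwise gauge inequivalent, irreducible and unobstructed DT-instantons with
$$\|u\|_{C^0}<1/N,\qquad \|F_A\|_{L^2}>N.$$
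\end{corollary}

Thus DT-instantons on symplectic manifolds obey no Bogomolov inequality. Their energy is not bounded in terms of $(X,\omega,P)$ and the size of $u$, even for $J$ in a small $C^0$-neighbourhood of a K\"ahler structure. For a fixed K\"ahler structure such a bound holds, and it is the starting point of the compactness theorem in \cite{Ta2}. We do not produce solutions for a prescribed $J$, and we do not decide whether a suitably corrected signed count of solutions is an invariant.

The proof has three parts. In section \ref{sec:twist} we show that small rapid oscillations of $J$ add, in the limit, an arbitrary term $bu$ to \eqref{eq:DT1}, where $b$ is a scalar $(1,0)$-form. At any one point this term moves the equation in only one direction of $\fg^\C$. In section \ref{sec:model} we construct a rapidly decaying solution of the linear equations on $\C^3$ whose Higgs field turns through all directions. In section \ref{sec:gluing} we place small copies of it along a fine net in $X$, and use them to absorb $F_{A_0}^{0,2}$. Finally, section \ref{sec:unobstructed} removes the obstruction space. The Sard-Smale theorem cannot do this, since the generic moduli space might be empty, and we use a Lie bracket argument instead.

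Several ideas are borrowed from other subjects. The oscillations are of the kind introduced by Nash \cite{Na} and Gromov \cite{Gro}. Choosing a zero mode first and then solving for the potential is the device of Loss and Yau \cite{LY}. The use of many small inclusions is suggested by homogenization theory \cite{CM}. The bracket argument is modelled on geometric control theory \cite{SJ,AS}.

\section{Preliminaries}

We fix $p=192$ and $q=p/(p-1)$. Outside section \ref{sec:gluing} only $p>6$ matters. Adjoints are taken with respect to real inner products, using an invariant inner product on $\fg$.

\subsection{Twisted DT-instantons}

For a $(1,0)$-form $b$ put $bu=-\ast(b\wedge\ast u)$. For $c=(A,u)$ define
$$\cE(c,b)=\big(\Lambda F_A-\ast[u\wedge\bar u],\ F_A^{0,2}-\delbar_A^*u-bu\big).$$
This is a smooth map from pairs $(c,b)$ of class $W^{1,p}\times L^p$ to $L^p$ sections of $\fg_P\oplus(\Lambda^{0,2}\otimes\fg_P^\C)$.

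\begin{definition}
A zero $(c,b)$ of $\cE$ is called a twisted DT-instanton. It is controllable if the full derivative $d\cE:W^{1,p}\oplus L^p\to L^p$ is surjective at $(c,b)$.
\end{definition}

Let $e_1,e_2,e_3$ be a local unitary frame of $T^{1,0}X$ with dual coframe $\theta$. Write $u=-\Phi\,\bar\theta^{123}$, and define the $(1,0)$-form $\gamma=\gamma(\theta)$ by
$$(d\bar\theta^{123})^{1,3}=\gamma\wedge\bar\theta^{123}.$$
Subscripts $k$ and $\bar k$ denote evaluation on $e_k$ and $\bar e_k$. For a $(0,2)$-form $\beta$ we write $\beta_k=\beta(\bar e_i,\bar e_j)$, where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Then $(\delbar_A^*u+bu)_k=\nabla_k\Phi+(\gamma_k+b_k)\Phi$, and the twisted equations read
\begin{equation}\label{eq:frame}
F_{\bar i\bar j}=\nabla_k\Phi+(\gamma_k+b_k)\Phi,\qquad \sum_kF_{k\bar k}=C_0[\Phi,\bar\Phi].
\end{equation}
Here $C_0$ is a nonzero real constant whose value plays no role.

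We say that $u$ \emph{generates} at $x$ if $\Phi(x)$ and $\bar\Phi(x)$ generate $\fg^\C$ as a Lie algebra. This is an open condition. It is nonempty because a real semisimple Lie algebra is generated by two elements \cite{Ku}.

\subsection{Deformation theory}\label{ss:def}

Let $\cL$ be the derivative of $\cE$ with respect to $c$, and put $d_c\xi=(d_A\xi,[u,\xi])$. At a twisted DT-instanton we have $\cL d_c=0$, and we set
$$H^1=\ker\cL/\im d_c,\qquad H^2=\ker\cL^*.$$
Up to terms of order zero and constant rescalings of the summands, $\cL\oplus d_c^*$ is the Dirac operator $\delbar_A+\delbar_A^*$ from $\Omega^{0,\mathrm{odd}}(\fg_P^\C)$ to $\Omega^{0,\mathrm{even}}(\fg_P^\C)$; compare \cite{Ta1}. Its real index is $-2\int_X\mathrm{ch}(\fg_P^\C)\,\mathrm{Td}(X)$, which is \eqref{eq:dim}.

All of this splits according to the simple ideals $\fg_i$ of $\fg$. We write $H^1_i$, $H^2_i$ and $d_i(P)$ for the summands. If $A$ is irreducible, then $d_i(P)=\dim H^1_i-\dim H^2_i$.

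Let $c_*$ be smooth with irreducible connection. The \emph{slice} at $c_*$ is $c_*+\ker d_{c_*}^*$. For $c$ near $c_*$ the space $\ker d_{c_*}^*$ is a complement to $\im d_c$. On the slice the equations are elliptic, so a solution $c$ is smooth whenever $b$ is.

Suppose $(c,b)$ is controllable, with $c$ in the slice and near $c_*$. Since $\cL$ has finite dimensional cokernel, there is a finite dimensional space $V$ of smooth $(1,0)$-forms such that $d\cE$ is already surjective on $\ker d_{c_*}^*\oplus V$. The implicit function theorem gives the following.
\begin{itemize}
\item[$(\star)$] If $b_n\to b$ in $L^p$, then for large $n$ there are $v_n\to0$ in $V$ and $c_n\to c$ in the slice with $\cE(c_n,b_n+v_n)=0$.
\end{itemize}
We shall also use the quantitative version due to Graves \cite{Gra}.

\begin{lemma}\label{lem:Graves}
Let $\cT$ be a bounded linear map of Banach spaces such that every $e$ in the target has a preimage of norm at most $C\|e\|$. Let $\cN$ be a $C^1$ map with $\|\cN(0)\|\leq\rho/2C$, and with $\|d\cN\|\leq1/2C$ on the closed ball of radius $\rho$. Then $\cT+\cN$ has a zero in this ball, and its derivative there is surjective.
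\end{lemma}

\subsection{Connections with primitive curvature}

We say that $A_n\to A$ \emph{boundedly weakly} if $A_n-A$ is bounded in $L^\infty$ and tends to zero as a distribution.

\begin{lemma}\label{lem:open}
Let $A_n\to A$ and $A_n'\to A'$ boundedly weakly. If $A$ and $A'$ are gauge inequivalent, then so are $A_n$ and $A_n'$ for large $n$. If $A$ is irreducible, then so is $A_n$ for large $n$.
\end{lemma}
\begin{proof}
Gauge transformations taking $A_n$ to $A_n'$ are uniformly Lipschitz. A subsequence converges uniformly, and the limit takes $A$ to $A'$. This proves the first claim. For irreducible $A$, the same argument shows that the stabilizers of the $A_n$, evaluated at a point, project to subgroups of $\rG/Z(\rG)$ which shrink to the identity. A Lie group has no small subgroups, so these are eventually trivial.
\end{proof}

\begin{proposition}\label{prop:primitive}
Every bundle $P$ carries smooth irreducible connections with $\Lambda F=0$ and with $\|F\|_{L^2}$ arbitrarily large. Every smooth connection with $\Lambda F=0$ is a $C^0$-limit of smooth irreducible connections with $\Lambda F=0$.
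\end{proposition}
\begin{proof}
Let $A$ be smooth and irreducible with $\Lambda F_A\neq0$. Using $\fg=[\fg,\fg]$ and a partition of unity, write
$$-2\Lambda F_A=\sum_{j=1}^M[\xi_j,\xi_j'],\qquad |\xi_j|,|\xi_j'|\leq C\|\Lambda F_A\|_{C^0}^{1/2},$$
with $\xi_j,\xi_j'$ smooth and supported in a small ball. The balls, $M$ and $C$ do not depend on $A$. On the $j$-th ball fix a function $\phi_j$ without critical points, and $1$-forms $\nu_j,\nu_j'$ with
$$\Lambda(d\phi_j\wedge\nu_j)=\Lambda(d\phi_j\wedge\nu_j')=0,\qquad\Lambda(\nu_j\wedge\nu_j')=1.$$
Put $a_n=\sum_j\cos(n^j\phi_j)(\nu_j\xi_j+\nu_j'\xi_j')$. Both $a_n$ and $\Lambda d_Aa_n$ are bounded and tend weakly to zero, while $\frac12\Lambda[a_n\wedge a_n]$ tends weakly to $-\Lambda F_A$. Hence $\Lambda F_{A+a_n}$ is bounded and tends weakly to zero.

The operator $\ell=\Lambda d_A$ on $1$-forms has surjective symbol. If $\ell^*f=0$ then $d_A(f\omega^2)=0$, so $d_Af$ is a scalar $1$-form times $f$. If $f\neq0$, then $f$ vanishes nowhere and $f/|f|$ is parallel, which is impossible. So $R=\ell^*(\ell\ell^*)^{-1}:L^p\to W^{1,p}$ is a right inverse of $\ell$. We have $\Lambda F_{A+a_n+v}=0$ provided that
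$$v=-R\big(\Lambda F_{A+a_n}+\Lambda[a_n\wedge v]+\tfrac12\Lambda[v\wedge v]\big).$$
Consider this equation in the H\"older space $C^{0,1/2}$. As $R:L^p\to C^{0,1/2}$ is compact, the constant term tends to zero. The linear term tends to zero in operator norm, because in addition the unit ball of $C^{0,1/2}$ is precompact in $C^0$. The contraction principle gives solutions $v_n\to0$. They are bounded in $W^{1,p}$, and smooth by elliptic regularity.

The connections $A_n=A+a_n+v_n$ are irreducible for large $n$ by lemma \ref{lem:open}. Their energy tends to infinity since $\|d_Aa_n\|_{L^2}\to\infty$. Moreover $\limsup\|A_n-A\|_{C^0}\leq C\|\Lambda F_A\|_{C^0}^{1/2}$. Both claims follow, because irreducible connections are dense in the $C^\infty$ topology.
\end{proof}

\section{Twisted DT-instantons as limits of DT-instantons}\label{sec:twist}

Let $S$ be an automorphism of $T^*X$ preserving $\omega$. It determines $J_S\in\cJ(\omega)$ by the requirement that $S\theta$ be a unitary coframe for $J_S$ whenever $\theta$ is one for $J$. The form $\gamma(S\theta)$ is computed using $J_S$.

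\begin{lemma}\label{lem:twist}
Let $b_s$ be a smooth family of $(1,0)$-forms, with $s$ in a closed Euclidean ball. There are smooth families $S_{n,s}$ of automorphisms preserving $\omega$ such that, for every local unitary coframe $\theta$,
$$S_{n,s}\to\mathrm{id},\qquad\gamma(S_{n,s}\theta)\to\gamma(\theta)+b_s.$$
The convergence is locally uniform, together with the first derivatives in $s$.
\end{lemma}
\begin{proof}
First let $b_s=i\rho_s^2\,\del\phi$, where $\rho_s$ is real and supported in a coordinate ball, and $\phi$ is a real function without critical points there. Choose a unitary coframe on this ball with $\del\phi$ proportional to $\theta^1$. With $r=n^{-1/2}\rho_s$, define $S=S_{n,s}$ by
$$S\theta^1=\theta^1,\qquad S\theta^2=\theta^2,\qquad S\theta^3=\cosh r\,\theta^3+\sinh r\,e^{in\phi}\,\bar\theta^3 .$$
This preserves $\omega$, extends by the identity, and satisfies $S=\mathrm{id}+O(n^{-1/2})$. Since $d\phi\wedge\bar\theta^1=\del\phi\wedge\bar\theta^1$, we find
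$$d(S\bar\theta^{123})=d\bar\theta^{123}-in\sinh r\,e^{-in\phi}\,\del\phi\wedge\bar\theta^{12}\wedge\theta^3+O(n^{-1/2}).$$
Substitute $\theta^3=\cosh r\,S\theta^3-\sinh r\,e^{in\phi}S\bar\theta^3$. The first summand contributes a form of type $(2,2)$ for $J_S$. The second contributes $in\sinh^2r\,\del\phi\wedge S\bar\theta^{123}$. Hence
$$\gamma(S\theta)=\gamma(\theta)+i\rho_s^2\,\del\phi+O(n^{-1/2}).$$
A change of coframe multiplies $\bar\theta^{123}$ by a function $e^{if}$. This changes $\gamma(S\theta)-\gamma(\theta)$ by the difference of the $(1,0)$-parts of $i\,df$ for $J_S$ and $J$, which is again $O(n^{-1/2})$. As $\phi$ does not depend on $s$, all error estimates hold with $s$-derivatives. They remain valid if $J$ and $\theta$ depend smoothly on $s$.

In general, write $b_s=i\nu_s^{1,0}$ with $\nu_s$ real. Use a partition of unity consisting of squares, and the identity $f\,dx=(f+C)\,dx+C\,d(-x)$ with $C$ large, to write $\nu_s=\sum_j\rho_{j,s}^2\,d\phi_j$. Here the sum is finite and each $\pm\phi_j$ is a coordinate function. Now apply the first case to one term at a time, each time starting from the structure already constructed and choosing the new frequency large enough.
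\end{proof}

\begin{proposition}\label{prop:untwist}
Let $(c,b)$ be a smooth controllable twisted DT-instanton, where $c=(A,u)$ and $A$ is irreducible. There are $J_n\in\cJ(\omega)$ and DT-instantons $(A_n,u_n)$ for $(\omega,J_n)$ such that $(J_n,u_n)\to(J,u)$ in $C^0$ and $A_n\to A$ in $W^{1,p}$. If $H_i^2=0$ at $(c,b)$, then $H_i^2=0$ at $(A_n,u_n)$ for large $n$.
\end{proposition}
\begin{proof}
Take the slice at $c$ and the space $V$ from subsection \ref{ss:def}. Apply lemma \ref{lem:twist} to $b_s=b+s$, with $s$ in the unit ball of $V$. Use $S_{n,s}$ to identify the forms of each type for $J$ and for $J_{S_{n,s}}$. The untwisted equations for $J_{S_{n,s}}$ then become equations $\cE_n(c',s)=0$, where $\cE_n$ has the same target as $\cE$.

By \eqref{eq:frame}, the coefficients of $\cE_n(c',s)$ converge uniformly, with their $s$-derivatives, to those of $\cE(c',b+s)$. So these maps converge in $C^1$ on bounded sets. Restricted to the slice, the limit vanishes at $(c,0)$ and has surjective derivative there. Lemma \ref{lem:Graves} gives zeros $(c_n,s_n)\to(c,0)$ of $\cE_n$ in the slice. For large $n$ they solve an elliptic system with smooth coefficients, so they are smooth. The last claim holds because surjectivity is an open condition on bounded operators.
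\end{proof}

\section{The linear equations on $\C^3$}\label{sec:model}

Give $\C^3$ the flat structure for which $dz_1,dz_2,dz_3$ is a unitary coframe, and let $B_R$ be the ball of radius $R$. On pairs of scalar forms $\alpha\in\Omega^{0,1}$ and $u=-\Phi\,d\bar z_{123}$ consider
$$\hat D_b(\alpha,u)=(2\Lambda\del\alpha,\ \delbar\alpha-\delbar^*u-bu).$$
The first component is a nonzero constant multiple of $\delbar^*\alpha$.

\begin{proposition}\label{prop:model}
Let $Y_1,\dots,Y_N$ be linearly independent holomorphic homogeneous polynomials of degree $K\geq2$. There are a smooth $(1,0)$-form $\hat b$ supported in $B_1$, and smooth solutions $\mu_a=(\alpha_a,u_a)$ of $\hat D_{\hat b}\mu_a=0$ for $a=1,\dots,N$, with the following properties.
\begin{itemize}
\item[(i)] $|\mu_a|+|z||\nabla\mu_a|\leq C(1+|z|)^{-K-4}$.
\item[(ii)] Near the origin, $\hat b=0$ and $\Phi_a=Y_a$.
\item[(iii)] Suppose $\eta_a=(\eta_a^0,\beta_a)$ satisfy $\hat D_{\hat b}^*\eta_a=0$ and $\nabla\eta_a\in L^q(\C^3)$. If $\sum_a\bar\Phi_a\beta_a=0$ on $B_1$, then all the $\beta_a$ vanish identically.
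\end{itemize}
\end{proposition}
\begin{proof}
By dilation it is enough to find $\hat b$ with compact support. We proceed in four steps.

\medskip\noindent\textbf{Step 1:} We separate variables. Put $t=\log|z|^2$. Given a smooth function $\lambda:\R\to\C$ supported in $[-1,2]$, set
$$\kappa=\exp\int_{-\infty}^t\lambda,\qquad\hat b=-\kappa^{-1}\del\kappa .$$
Then $\del_j\Phi+\hat b_j\Phi=\kappa\,\del_j(\Phi/\kappa)$. So $\delbar^*u+\hat bu$ is $\delbar$-closed exactly when $v=\Phi/\kappa$ solves the first of the equations
\begin{equation}\label{eq:cond}
\sum_j\del_{\bar j}(\kappa\,\del_jv)=0,\qquad\sum_j\del_j(\kappa\,\del_{\bar j}\phi)=0 .
\end{equation}
Let $Y$ be a harmonic polynomial of bidegree $(k,l)$, and put $r=l+2$ and $n=k+r$. For $v=\varphi(t)Y$ and $\phi=\varphi(t)\bar Y$, both equations in \eqref{eq:cond} reduce to
\begin{equation}\label{eq:ode}
(\kappa\varphi')'+r\kappa\varphi'+k(\kappa\varphi)'=0 .
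\end{equation}
The solutions which are regular at the origin are the multiples of the one with $\varphi=1$ for $t\leq-1$. For $t\geq2$ this one equals $C_1+C_2e^{-nt}$. We call $(k,l)$ \emph{resonant} if $C_1=0$.

If $k=0$ then $\varphi\equiv1$, and there is no resonance. If $k\geq1$, put $y=\kappa\varphi$ and $x=y+\kappa\varphi'/k$. Then \eqref{eq:ode} becomes
\begin{equation}\label{eq:system}
x'=r(y-x),\qquad y'=\lambda y+k(x-y),\qquad x=y=1\ \text{ for }t\leq-1 .
\end{equation}
Resonance is the vanishing of $R_{k,l}(\lambda)=(kx+ry)(2)$, which depends holomorphically on $\lambda$.

\medskip\noindent\textbf{Step 2:} We find $\lambda$ for which $(K,0)$ is resonant and no pair with $k,l\geq1$ is.

Take $\lambda$ to be zero for $t\leq0$ and positive on $(0,1]$, and solve \eqref{eq:system} on $(-\infty,1]$ for $(k,r)=(K,2)$. There $x,y>0$, and $(e^{2t}x)'=2e^{2t}y$. Extend $e^{2t}x$ to an immersed curve $\R\to\C$ which equals $e^{-Kt}$ for $t\geq2$. Define $y$ by the first equation in \eqref{eq:system}. It vanishes nowhere, so the second equation defines an extension of $\lambda$. For $t\geq2$ we get $\lambda=0$ and $Kx+2y=0$. Thus $R_{K,0}(\lambda)=0$.

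Let $(k,l)$ be any resonant pair for this $\lambda$, and let $(x_1,y_1)$ be the variation of $(x,y)$ caused by a variation $\lambda_1$. The function $\varpi=xy_1-yx_1$ satisfies
$$\varpi'=(\lambda-n)\varpi+\lambda_1xy,\qquad r\,\varpi(2)=x(2)\,dR_{k,l}(\lambda_1),$$
and $x(2)\neq0$. So $dR_{k,l}(\lambda_1)$ is a nonzero constant times $\int\lambda_1\,xy\,e^{nt}\kappa^{-1}dt$.

We claim that these functionals are pairwise nonproportional. If two are proportional, then restricting to $[-1,0]$ shows that they have the same $n$, and hence the same function $xy$. Now
$$(xy)'-\lambda xy=(y-x)(ry-kx),\qquad(y-x)'=\lambda y-n(y-x).$$
The second identity gives $y-x=(1+o(1))\int_0^t\lambda$ as $t\searrow0$. The first then shows that $xy$ determines $r-k$. Together with $n$, this determines $(k,l)$, which proves the claim.

By Baire's theorem there is a smooth $\lambda_1\in\ker dR_{K,0}$, supported in $[-1,2]$, on which $dR_{k,l}\neq0$ for all other resonant pairs. The implicit function theorem, applied in a complex $2$-plane, gives a holomorphic disc in $\{R_{K,0}=0\}$ through $\lambda$ and tangent to $\lambda_1$. No $R_{k,l}$ with $k,l\geq1$ vanishes identically on this disc, so together they have only countably many zeros there. We replace $\lambda$ by any point of the disc outside this countable set.

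\medskip\noindent\textbf{Step 3:} We construct the $\mu_a$. Put $\Phi_a=y(t)Y_a$, where $y$ belongs to the pair $(K,0)$. Then (ii) holds, $u_a$ decays, and $\delbar(\delbar^*u_a+\hat bu_a)=0$.

The operator $\hat D_0$ has a fundamental solution which is homogeneous of degree $-5$. Let $(\alpha_a,u_a')$ be its convolution with $(0,\hat bu_a)$. Applying $\delbar$ to $\delbar\alpha_a-\delbar^*u_a'=\hat bu_a$ shows that $u_a'-u_a$ is harmonic. It decays, so it is zero, and $\hat D_{\hat b}\mu_a=0$.

The components of $\hat bu_a$ are radial functions times $\bar z_jY_a$. They have weight $K-1$ under the scalar action of $\U(1)$, so their moments of order less than $K-1$ vanish. Taylor expansion of the fundamental solution now gives (i).

\medskip\noindent\textbf{Step 4:} We prove (iii). Let $\eta=(\eta^0,\beta)$ be one of the $\eta_a$. It is smooth by ellipticity. The equation $\hat D_{\hat b}^*\eta=0$ says that $\delbar^*\beta$ is a nonzero constant multiple of $\delbar\eta^0$, and that
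$$\sum_j\del_j(\kappa\bar\beta_j)=0.$$
Hence $\eta^0$ is harmonic, and so constant because $\nabla\eta^0\in L^q$. It follows that $\delbar^*\beta=0$, which means that the form $\sum_j\bar\beta_j\,d\bar z_j$ is $\delbar$-closed.

The function $\sum_j\del_j\bar\beta_j$ has compact support. Let $\phi_0$ be the decaying solution of $\sum_j\del_j\del_{\bar j}\phi_0=\sum_j\del_j\bar\beta_j$. Then $\sum_j\bar\beta_j\,d\bar z_j-\delbar\phi_0$ is harmonic with gradient in $L^q$, and so is constant. Thus $\bar\beta_j=\del_{\bar j}\phi$, where $\phi$ is $\phi_0$ plus a linear function of $\bar z$, and $\phi$ solves the second equation in \eqref{eq:cond}.

Expand $\phi$ in spherical harmonics. By $\U(3)$-invariance, the coefficient $\varphi$ of each term $\varphi(t)\bar Y$ is a regular solution of \eqref{eq:ode}. It tends to zero at infinity unless $(k,l)=(1,0)$. By step 2, only terms with $k\geq1$ and $l=0$ occur. So $\phi$ is antiholomorphic near the origin.

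Near the origin the hypothesis in (iii) now reads $\sum_aY_a(z)\,\del_{\bar j}\phi_a(\bar z)=0$. The $Y_a$ are independent, so comparing the coefficients of each monomial in $\bar z$ gives $\delbar\phi_a=0$ there. All the functions $\varphi$ therefore vanish for $t\leq-1$, and hence everywhere.
\end{proof}

From now on take $N=\dim\fg$, $K=\max(N,12)$ and $Y_a=z_1^{K+1-a}z_2^{a-1}$. Choose a basis $T_a$ of $\fg^\C$ such that $T_1$ and $\bar T_1$ generate $\fg^\C$, and put
$$\mu=(\hat\alpha,\hat u)=\sum_a\mu_a\otimes T_a .$$
Then $\hat u$ generates at $(z_1,0,0)$ for small $z_1\neq0$. Also $\delbar\hat\alpha\not\equiv0$, by (ii). For a $\fg^\C$-valued $(0,3)$-form $u$ we write $\beta\mapsto u^*\beta$ for the pointwise adjoint of $b\mapsto bu$.

\begin{corollary}\label{cor:model}
For each $\vartheta\in(0,1)$ there is $R\geq1$ such that all $\fg^\C$-valued $\eta=(\eta^0,\beta)$ in $W^{1,q}(B_R)$ satisfy
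$$\|\beta\|_{L^q(B_1)}\leq\vartheta\|\nabla\eta\|_{L^q(B_R)}+R\big(\|\hat D_{\hat b}^*\eta\|_{L^q(B_R)}+\|\hat u^*\beta\|_{L^q(B_1)}\big).$$
\end{corollary}
\begin{proof}
Otherwise there are counterexamples $\eta_n$ for $R=n$, normalized by $\|\beta_n\|_{L^q(B_1)}=1$. Subtracting a constant from $\eta_n^0$ changes none of the terms, so we may assume that it has mean zero on $B_1$. A subsequence then converges weakly in $W^{1,q}_{loc}$ and strongly in $L^q_{loc}$. The limit has $\beta\neq0$, $\nabla\eta\in L^q(\C^3)$, $\hat D_{\hat b}^*\eta=0$, and $\hat u^*\beta=0$ on $B_1$. Its Hermitian products with the $T_a$ contradict (iii).
\end{proof}

\section{Twisted DT-instantons on bundles over $X$}\label{sec:gluing}

\begin{proposition}\label{prop:gluing}
Let $A_0$ be smooth and irreducible with $\Lambda F_{A_0}=0$. There are smooth controllable twisted DT-instantons $((A,u),b)$, with $(A,u)$ arbitrarily $C^0$-close to $(A_0,0)$, such that $F_A^{0,2}\neq0$ and $u$ generates at some point.
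\end{proposition}
\begin{proof}
Write $A=A_0+\alpha+\bar\alpha$ with $\alpha\in\Omega^{0,1}(\fg_P^\C)$, and put $m=(\alpha,u)$. Define
$$Dm=\big(2\Lambda\del_{A_0}\alpha,\ (d_{A_0}(\alpha+\bar\alpha))^{0,2}-\delbar_{A_0}^*u\big).$$
This is an elliptic operator, whose first component takes values in $\fg_P^\C$. Let $Q(m)$ be the part of $\cE$ which is quadratic in $m$; it contains no derivatives. Set
$$\cF(m,b)=(0,F_{A_0}^{0,2})+Dm-(0,bu)+Q(m).$$
Taking the real part of the first component turns $\cF$ into $\cE$. The imaginary part is a gauge fixing condition. So it is enough to find suitable zeros of $\cF$ at which $d\cF$ is surjective.

\medskip\noindent\textbf{Step 1:} We prove that all $\eta=(\eta^0,\beta)$ satisfy
\begin{equation}\label{eq:elliptic}
\|\eta\|_{W^{1,q}}\leq C(\|D^*\eta\|_{L^q}+\|\beta\|_{L^q}).
\end{equation}
By ellipticity and Rellich's theorem, it is enough to see that $D^*(\eta^0,0)=0$ forces $\eta^0=0$. This will follow if $\Lambda\del_{A_0}\delbar_{A_0}$ is surjective on sections of $\fg_P^\C$. This operator has the symbol of a multiple of the Laplacian, and so has index zero. If $f$ lies in its kernel, then also $\Lambda\delbar_{A_0}\del_{A_0}f=0$, because $\Lambda F_{A_0}=0$. Hence $i\Lambda\del\delbar|f|^2$ is a positive multiple of $|d_{A_0}f|^2$. By the maximum principle $f$ is parallel, and so $f=0$.

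\medskip\noindent\textbf{Step 2:} We define an approximate solution. Let $L$ be a large parameter and put
$$\epsilon=L^{-16},\qquad h=L^{-15},\qquad\delta=L^{-8}.$$
These will be the size, the spacing and the amplitude of the copies of $\mu$. Constants $C$ do not depend on $L$.

Choose a maximal family of disjoint geodesic balls $B_h(x_i)$. There are at most $Ch^{-6}$ of them, and the balls $B_{3h}(x_i)$ cover $X$ with bounded multiplicity. Put $\cB=\bigcup_iB_\epsilon(x_i)$. On $B_h(x_i)$ use normal coordinates $x$ determined by a unitary frame at $x_i$. Trivialize $T^{1,0}X$ and $P$ by radial parallel transport, using a fixed unitary connection and $A_0$. In these trivializations
\begin{equation}\label{eq:compare}
|Dm-\hat D_0m|\leq C(|x||\nabla m|+|m|),
\end{equation}
and the same holds for the adjoints. Let $\varrho$ be a cutoff function supported in $B_1$ and equal to $1$ on $B_{1/2}$. Define $b_0$ and $m_0=(\alpha_0,u_0)$ to have the components
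$$b_0=\hat b(x/\epsilon),\qquad m_0=\varrho(x/h)\,\mu(x/\epsilon)$$
on each $B_h(x_i)$, and to vanish elsewhere. By \eqref{eq:compare} and proposition \ref{prop:model}(i), the error $E=Dm_0-\epsilon^{-1}(0,b_0u_0)$ satisfies
$$|E|\leq C(1+|x|/\epsilon)^{-K-4}+Ch^{-1}L^{-K-4}$$
on each ball. As $K\geq12$, this gives
\begin{equation}\label{eq:error}
\|E\|_{L^\infty}\leq C,\qquad\|E\|_{L^6}\leq CL^{-1}.
\end{equation}
For $b$ supported in $\cB$ we have
\begin{equation}\label{eq:scaled}
\delta^{-1}\cF\big(\delta(m_0+m),\,\epsilon^{-1}(b_0+b)\big)=\cT(m,b)+\cN(m,b),
\end{equation}
where
\begin{align*}
\cT(m,b)&=Dm-\epsilon^{-1}(0,\,b_0u+bu_0),\\
\cN(m,b)&=\delta^{-1}(0,F_{A_0}^{0,2})+E-\epsilon^{-1}(0,bu)+\delta Q(m_0+m).
\end{align*}

\medskip\noindent\textbf{Step 3:} Let $w$ be the function equal to $\epsilon$ on $\cB$ and to $L^{-9}$ elsewhere. We prove that for large $L$
\begin{equation}\label{eq:dual}
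\|\eta\|_{W^{1,q}}+\|w^{-1}\beta\|_{L^q}\leq C\|\cT^*\eta\|_{L^q}.
\end{equation}
The two components of $\cT^*\eta$ are $D^*\eta-\epsilon^{-1}(0,b_0^*\beta)$ and $-\epsilon^{-1}u_0^*\beta|_{\cB}$. Fix $\vartheta$, take $R$ from corollary \ref{cor:model}, and let $L>2R$. Rescale that corollary to each $B_{R\epsilon}(x_i)$, use \eqref{eq:compare} for the adjoints, and sum the $q$-th powers. With $\cB'=\bigcup_iB_{R\epsilon}(x_i)$ we get
$$\epsilon^{-1}\|\beta\|_{L^q(\cB)}\leq C(\vartheta+R^2\epsilon)\|\nabla\eta\|_{L^q}+CR\|\eta\|_{L^q(\cB')}+CR\|\cT^*\eta\|_{L^q},$$
where $C$ does not depend on $\vartheta$ or $R$. The volume of $\cB'$ is at most $C(R/L)^6$. So the inequalities of H\"older and Sobolev give $\|\eta\|_{L^q(\cB')}\leq C(R/L)\|\eta\|_{W^{1,q}}$, and
\begin{equation}\label{eq:cores}
\epsilon^{-1}\|\beta\|_{L^q(\cB)}\leq C(\vartheta+R^2/L)\|\eta\|_{W^{1,q}}+CR\|\cT^*\eta\|_{L^q}.
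\end{equation}
Next, the Poincar\'e inequality for $|\beta|$ on $B_{3h}(x_i)$ gives
$$\|\beta\|_{L^q(B_{3h}(x_i))}\leq CL^{6/q}\big(\|\beta\|_{L^q(B_\epsilon(x_i))}+h\|\nabla\beta\|_{L^q(B_{3h}(x_i))}\big).$$
Since $L^6h=L^{-9}$ and $\epsilon\leq h$, summing over $i$ yields
\begin{equation}\label{eq:Poincare}
\|\beta\|_{L^q}\leq CL^{-9}\big(\epsilon^{-1}\|\beta\|_{L^q(\cB)}+\|\eta\|_{W^{1,q}}\big).
\end{equation}
Finally, \eqref{eq:elliptic} gives
$$\|\eta\|_{W^{1,q}}\leq C\big(\|\cT^*\eta\|_{L^q}+\epsilon^{-1}\|\beta\|_{L^q(\cB)}+\|\beta\|_{L^q}\big).$$
Insert \eqref{eq:Poincare} and \eqref{eq:cores} here. If we choose first $\vartheta$ small and then $L$ large, the terms $\|\eta\|_{W^{1,q}}$ on the right are absorbed. This bounds the first term of \eqref{eq:dual}. The second is then bounded by \eqref{eq:cores} and \eqref{eq:Poincare}.

\medskip\noindent\textbf{Step 4:} We solve the equation. On $W^{1,p}\oplus L^p(\cB)$, and on the $L^p$ sections $e=(e^0,e^2)$ of the target, use the norms
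$$\|(m,b)\|=\|m\|_{L^p}+\epsilon\|\nabla m\|_{L^p}+\|b\|_{L^p},\qquad\|e\|_*=\|e^0\|_{L^6}+\|we\|_{L^p}.$$
As $W^{1,q}\subset L^{6/5}$, estimate \eqref{eq:dual} gives $|\langle e,\eta\rangle_{L^2}|\leq C\|e\|_*\|\cT^*\eta\|_{L^q}$. By the Hahn-Banach theorem, $\cT(m,b)=e$ has a weak solution with $\|m\|_{L^p}+\|b\|_{L^p}\leq C\|e\|_*$. Since $w\geq\epsilon$, the $L^p$ estimate for $D$ improves this to $\|(m,b)\|\leq C\|e\|_*$.

We now estimate $\cN$. We have $\delta^{-1}w\leq L^{-1}$, so \eqref{eq:error} gives $\|\cN(0)\|_*\leq CL^{-1}$. The Sobolev inequality on balls of radius $\epsilon$ gives
$$\|m\|_{C^0}\leq C\epsilon^{-6/p}\|(m,b)\|=CL^{1/2}\|(m,b)\|.$$
Because $b$ is supported in $\cB$, we have $\|\epsilon^{-1}(0,bu)\|_*=\|bu\|_{L^p}$. Therefore, on the ball of radius $C'L^{-1}$ with $C'$ fixed, $\|d\cN\|=O(L^{-1/2}+\delta)$. For large $L$, lemma \ref{lem:Graves} gives a zero of \eqref{eq:scaled} at which the derivative is surjective, with
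$$\|(m,b)\|\leq CL^{-1},\qquad\|m\|_{C^0}\leq CL^{-1/2}.$$

The resulting configuration is within $C\delta$ of $(A_0,0)$ in $C^0$. Its Higgs field, divided by $\delta$, is within $CL^{-1/2}$ of $u_0$. Hence it generates at some point. The form $\epsilon\delta^{-1}F_A^{0,2}$ differs from $\epsilon\,\delbar_{A_0}\alpha_0$ by $O(L^{-1})$ in $L^p$. The latter has $L^p$ norm at least $C^{-1}L^{-6/p}$, so $F_A^{0,2}\neq0$.

It remains to make the solution smooth. Fix $L$. As $d\cF$ is surjective and its restriction to the $m$-variable is Fredholm, the argument for $(\star)$ applies to $\cF$. It gives zeros of $\cF$ with smooth twist, arbitrarily close in $W^{1,p}\times L^p$ to the one just found. These are smooth by ellipticity, and all the other properties are open.
\end{proof}

\section{Unobstructed twisted DT-instantons}\label{sec:unobstructed}

The next result says that a kernel and a cokernel cannot both survive all deformations of a solution. The idea is to view the equations locally as an evolution equation in which $b$ is a control. An identity which holds for all values of the control can be differentiated along it. Repeating this produces so many identities that the kernel must consist of gauge transformations.

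\begin{proposition}\label{prop:unobstructed}
Let $(c_*,b_*)$ be a smooth controllable twisted DT-instanton. Suppose that its connection is irreducible and its Higgs field generates at some point. Then there are smooth twisted DT-instantons, arbitrarily close to it in $W^{1,p}\times L^p$, such that for each $i$ either $H^1_i=0$ or $H^2_i=0$.
\end{proposition}
\begin{proof}
The solutions $z=(c,b)$ in a small neighbourhood of $(c_*,b_*)$, with $c$ in the slice, form a Banach manifold. They are controllable and their Higgs fields generate somewhere. By $(\star)$, the smooth ones are dense. Each $\dim H^2_i$ is upper semicontinuous. So the set $\cU$ where $\dim H^2$ is minimal is open, and on it all $H^1_i$ and $H^2_i$ form smooth vector bundles. Suppose that $H^1_i$ and $H^2_i$ are both nonzero at a smooth point $z_0\in\cU$. We derive a contradiction in five steps.

\medskip\noindent\textbf{Step 1:} We obtain a first identity. Shrink $\cU$ around $z_0$ and choose smooth nowhere zero sections
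$$\psi\in H^1_i\subset\ker d_{c_*}^*,\qquad\eta=(\eta^0,\beta)\in H^2_i .$$
Differentiate $\cL\psi=0$ along $\cU$ and along gauge orbits, and pair with $\eta$. This shows that the functional $v\mapsto\langle\eta,d^2\cE(v,\psi)\rangle_{L^2}$ vanishes on $\ker d\cE=T_z\cU\oplus\im d_c$. As $d\cE$ is surjective, there is a unique $\zeta\in L^q$, depending continuously on $z$, such that
\begin{equation}\label{eq:zeta}
\langle\zeta,d\cE(v)\rangle_{L^2}+\langle\eta,d^2\cE(v,\psi)\rangle_{L^2}=0\qquad\text{for all }v\in W^{1,p}\oplus L^p .
\end{equation}
In particular, $\mathbf v=(c-c_*,\psi,\eta,\zeta)$ solves a system
\begin{equation}\label{eq:joint}
\mathbf P\mathbf v=\mathbf G(\mathbf v,b).
\end{equation}
Here $\mathbf P$ is a fixed smooth first order operator with injective symbol, and $\mathbf G$ is a smooth bundle map which is polynomial in $\mathbf v$ and affine in $b$. Since $p>6$, elliptic bootstrapping shows that $\mathbf v\in W^{1,p}$ depends continuously on $z$. It is smooth when $z$ is.

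At $z_0$, the form $\beta$ cannot vanish on the whole open set where $u$ generates. If it did, the $u$-component of $\cL^*\eta=0$ would give $[\eta^0,\Phi]=0$ there, and so $\eta^0=0$ there. Unique continuation for Dirac operators \cite{Ar} would then give $\eta=0$. Shrinking $\cU$ again, we obtain an open set $U\ni x_0$ on which $u$ generates and $\beta$ is nowhere zero, for all $z\in\cU$.

Let $\tilde\fg=\fg\otimes\R[\tau]/(\tau^2)$, the Lie algebra of the tangent group $T\rG$. Extend all operations linearly over $\tau$, and write $\{\cdot\}$ for the coefficient of $\tau$. Put $\tilde c=c+\tau\psi$ and $\tilde\eta=\eta+\tau\zeta$. Then $\cE(\tilde c,b)=0$. Moreover, \eqref{eq:zeta} and $\cL^*\eta=0$ say that
\begin{equation}\label{eq:tilde}
\{\langle\tilde\eta,\cL_{\tilde c}\,\tilde v\rangle_{L^2}\}=0,\qquad\{\langle\tilde\eta,(0,\nu\tilde u)\rangle\}=0\ \text{ pointwise},
\end{equation}
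for all $\tilde\fg$-valued variations $\tilde v$ and all $(1,0)$-forms $\nu$.

\medskip\noindent\textbf{Step 2:} We write the equations in evolution form. Take Gaussian normal coordinates $(t,x)\in I\times B\subset U$ for a small piece of hypersurface through $x_0$. Put $y=J\del_t$ and $e_1=(\del_t-iy)/\sqrt2$, and complete $e_1$ to a unitary frame. The vectors $y,e_2,e_3$ are tangent to the level sets $B_t=\{t\}\times B$. Let $\chi(t)$ be the restriction of $(A,\Phi)$ to $B_t$.

A \emph{covariant expression} is a finite sum, with coefficients in $C^\infty(I\times B,\C)$, of iterated brackets of $\Phi$, $\bar\Phi$, the tangential components of $F_A$, and their tangential covariant derivatives. A \emph{field} is a time dependent vector field
$$Z=Z^\Phi\del_\Phi+Z^2\del_2+Z^3\del_3+Z^y\del_y$$
on the space of data $\chi$, whose components are covariant expressions with $Z^y$ real. The notation means that $Z$ varies $\Phi$, $A(\bar e_2)$, $A(\bar e_3)$ and $A(y)$ by the four components; the variations of $\bar\Phi$, $A(e_2)$ and $A(e_3)$ are the conjugates. Fields make sense for $\tilde\fg$-valued data, and form a Lie algebra under $[Z,Z']=dZ'(Z)-dZ(Z')$.

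In a gauge with $A(\del_t)=0$, the frame computation \eqref{eq:frame} gives
$$\cE(c,b)=\sigma\big(\del_t\chi-\cX-W_{\gamma+b}\big),$$
where
\begin{align*}
W_\nu&=\sqrt2\,\Phi\,(-\nu_1\del_\Phi+\nu_3\del_2-\nu_2\del_3),\\
\cX&=(i\nabla_y\Phi+\sqrt2F_{\bar2\bar3})\,\del_\Phi+(\sqrt2\,\nabla_3\Phi-iF_{y\bar2})\,\del_2-(\sqrt2\,\nabla_2\Phi+iF_{y\bar3})\,\del_3\\
&\qquad+i\big(F_{2\bar2}+F_{3\bar3}-C_0[\Phi,\bar\Phi]\big)\,\del_y .
\end{align*}
Up to nonzero constants, the isomorphism $\sigma$ sends the components along $\del_\Phi,\del_2,\del_3$ to the three components of a $(0,2)$-form, and the component along $\del_y$ to the $0$-form.

We use two kinds of \emph{observables}. Each has a value at every smooth $z\in\cU$.
\begin{itemize}
\item A field $Z$ with compactly supported coefficients defines an observable $H_Z$. Its value is the function $t\mapsto\{\int_{B_t}\langle\tilde\eta,\sigma Z(\tilde\chi)\rangle\}$. Fields act by $Z'\cdot H_Z=H_{[Z',Z]}$.
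\item A finite sum $O$ of products $(E,E')$ of covariant expressions is an observable, where $(\cdot,\cdot)$ is the complex bilinear invariant form. Its value is the function $\{O(\tilde\chi)\}$ on $I\times B$. Fields act by $Z'\cdot O=dO(Z')$.
\end{itemize}
These are Lie algebra actions, and $\del_t$ acts on both kinds through their explicit time dependence. The values are invariant under $T\rG$-valued gauge transformations, so they may be computed with $\tilde A(\del_t)=0$. We claim that
\begin{equation}\label{eq:evolution}
\frac{d}{dt}\big(\text{value of }O\big)=\text{value of }(\del_t+\cX+W_{\gamma+b})\cdot O .
\end{equation}
For the second kind this is the chain rule. For the first, take $f\in C_c^\infty(I)$ and note that
$$\cL_{\tilde c}\big(fZ(\tilde\chi)\big)=\sigma\big(f'Z+f\,\del_tZ+f\,[\cX+W_{\gamma+b},Z]\big).$$
Inserting this in the first identity of \eqref{eq:tilde} gives \eqref{eq:evolution}.

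\medskip\noindent\textbf{Step 3:} Call an observable \emph{null} if its value is zero for every smooth $z\in\cU$. We prove that if $O$ is null, then so are $(\del_t+\cX)\cdot O$ and $W_\nu\cdot O$, for every smooth $\nu$ with compact support in $I\times B$.

Fix a smooth $z=(c,b)\in\cU$, a time $t_0$, and $f\in C_c^\infty(\R)$ with $f(0)=1$. By $(\star)$ there are smooth $z_n\to z$ in $\cU$ with twists
$$b_n=b+f(n(t-t_0))\,\nu+v_n,\qquad v_n\to0\ \text{ in }C^\infty .$$
Each derivative $\del_x^\alpha b_n$ is locally bounded uniformly in $n$, and converges to $\del_x^\alpha b$ in $L^p_{loc}$. Apply $\del_x^\alpha$ to \eqref{eq:joint}. The commutator $[\del_x^\alpha,\mathbf P]$ involves at most one $t$-derivative. So the interior $L^p$ estimate and induction on $|\alpha|$ show that $\del_x^\alpha\mathbf v_n\to\del_x^\alpha\mathbf v$ in $W^{1,p}_{loc}$, for all $\alpha$. In particular, the restrictions of $\mathbf v_n$ to $B_{t_0}$ converge in $C^\infty_{loc}$.

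The action of a field at time $t_0$ depends only on its coefficients at that time. By \eqref{eq:evolution}, the observable $(\del_t+\cX+W_{\gamma+b+\nu+v_n})\cdot O$ therefore has value zero at $z_n$ and $t=t_0$. In the limit, $(\del_t+\cX+W_{\gamma+b}+W_\nu)\cdot O$ has value zero at $z$ and $t=t_0$. Comparing with $\nu=0$ shows that $W_\nu\cdot O$ is null. Taking for $\nu$ a cutoff of $-\gamma-b$ shows that $(\del_t+\cX)\cdot O$ is null.

Let $\mathfrak B$ be the smallest real Lie algebra of fields which contains these $W_\nu$ and is stable under $Z\mapsto\del_tZ+[\cX,Z]$. It follows that $\mathfrak B$ preserves the null observables. Each $H_{W_\nu}$ is null by the second identity in \eqref{eq:tilde}. Hence $H_Z$ is null for all $Z\in\mathfrak B$.

\medskip\noindent\textbf{Step 4:} We find elements of $\mathfrak B$. Below, $f$ and $g$ range over $C_c^\infty(I\times B,\C)$. By definition, $\mathfrak B$ contains $f\Phi\,\del_\Phi$, $f\Phi\,\del_2$ and $f\Phi\,\del_3$. Modulo these,
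$$[f\Phi\,\del_\Phi,\cX]\equiv-\sqrt2\,V_1^f+\sqrt2\,V_2^f+V_3^f,$$
where
$$V_1^f=fF_{\bar2\bar3}\,\del_\Phi,\quad V_2^f=f(\nabla_3\Phi\,\del_2-\nabla_2\Phi\,\del_3),\quad V_3^f=-iC_0(f+\bar f)[\Phi,\bar\Phi]\,\del_y .$$
If $g=1$ near the support of $f$, these three fields are eigenvectors of $[g\Phi\,\del_\Phi,\cdot\,]$ with eigenvalues $-1$, $1$ and $2$. So each of them lies in $\mathfrak B$.

Let $\mathfrak f$ be the free complex Lie algebra on the symbols $\Phi,\bar\Phi$, with its natural conjugation. Put
$$\mathfrak w=\{w\in\mathfrak f\ :\ fw\,\del_2\in\mathfrak B\text{ and }fw\,\del_3\in\mathfrak B\text{ for all }f\}.$$
We make three observations.
\begin{itemize}
\item[(a)] We have $[g\Phi\,\del_3,V_2^f]=f\bar g[\bar\Phi,\Phi]\,\del_2$ and $[g\Phi\,\del_2,V_2^f]=-f\bar g[\bar\Phi,\Phi]\,\del_3$. So $[\Phi,\bar\Phi]\in\mathfrak w$.
\item[(b)] For $w\in\mathfrak w$ and a real function $\phi$,
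$$[\phi gw\,\del_3,V_1^f]-[gw\,\del_3,V_1^{\phi f}]=fg\,d\phi(\bar e_2)\,w\,\del_\Phi .$$
As the chart is small, we can choose $\phi$ with $d\phi(\bar e_2)$ nowhere zero. So $fw\,\del_\Phi\in\mathfrak B$ for all $f$.
\item[(c)] For $w\in\mathfrak w$ and $j=2,3$, it follows from (a) and (b) that $\mathfrak B$ contains
$$\big[gw\,\del_\Phi,\,f[\Phi,\bar\Phi]\,\del_j\big]=f\big(g[w,\bar\Phi]+\bar g[\Phi,\bar w]\big)\del_j .$$
Replacing $(f,g)$ by $(-if,ig)$ changes the sign of the second term only. So $[w,\bar\Phi]$ and $[\Phi,\bar w]$ lie in $\mathfrak w$.
\end{itemize}
By (a) and (c), $\mathfrak w\cap\bar{\mathfrak w}$ is an ideal of $\mathfrak f$ containing $[\Phi,\bar\Phi]$. Hence it contains $[\mathfrak f,\mathfrak f]$, and we conclude that
\begin{equation}\label{eq:words}
fw\,\del_\Phi,\ fw\,\del_2,\ fw\,\del_3\in\mathfrak B\qquad\text{for all }w\in[\mathfrak f,\mathfrak f]\text{ and all }f .
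\end{equation}

\medskip\noindent\textbf{Step 5:} We show that $\psi$ is an infinitesimal gauge transformation. Fix a smooth $z\in\cU$ and a point of $I\times B$, and write $\tilde\Phi=\Phi+\tau\Psi$. The values $w(\tilde\Phi)$, for $w\in[\mathfrak f,\mathfrak f]$, form a subalgebra $\mathfrak h\subset\fg^\C\oplus\tau\fg_i^\C$. It is invariant under conjugation and normalized by $\tilde\Phi$. It projects onto $\fg^\C$ because $u$ generates.

The intersection $\mathfrak h\cap\tau\fg_i^\C$ is therefore $\tau$ times an ideal of $\fg_i^\C$. The observables $H_Z$ of the fields \eqref{eq:words} are null, so this ideal is orthogonal to $\beta_1,\beta_2,\beta_3$. These lie in the simple algebra $\fg_i^\C$ and are not all zero, so the ideal is zero.

Thus $\mathfrak h$ is the graph of a real derivation of $\fg^\C$. That is, $\mathfrak h=\{v+\tau[v,\xi]:v\in\fg^\C\}$ for some $\xi\in\fg$. As $\tilde\Phi$ normalizes $\mathfrak h$, the Jacobi identity shows that $\Psi-[\Phi,\xi]$ is central. Hence
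$$\Psi=[\Phi,\xi].$$
The section $\xi$ is smooth, since $\xi\mapsto[\Phi,\xi]$ is injective on $\fg$. So on $I\times B$ we have $\psi-d_c\xi=(a,0)$ for a $1$-form $a$.

This holds for all smooth $z\in\cU$, so the observable $(\Phi,\Phi)$ is null. Let $w,w'\in[\mathfrak f,\mathfrak f]$, and let $f=1$ near a given point. Apply $V_1^f$, then $fw\,\del_\Phi$, then $fw'\,\del_3$. Near the given point, the resulting null observables are
$$2(F_{\bar2\bar3},\Phi),\qquad2(F_{\bar2\bar3},w),\qquad2(\nabla_{\bar2}w',w)+\text{terms involving only }\Phi,\bar\Phi .$$
By gauge invariance, the value of the last one is its derivative in the direction $(a,0)$. This is $2([a(\bar e_2),w'(\Phi)],w(\Phi))$. Both $w(\Phi)$ and $w'(\Phi)$ range over all of $\fg^\C$, so $a(\bar e_2)=0$.

The section $\xi$, and hence $a$, does not depend on the hypersurface or the frame. Using three choices for which the vectors $e_2$ span $T^{1,0}X$ near $x_0$, we get $a=0$ near $x_0$. Proposition \ref{prop:UC} in the appendix now gives $\psi\in\im d_c$. This contradicts $\psi\neq0$ in $H^1$.
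\end{proof}

\section{DT-instantons on bundles over $X$}

\begin{theorem}\label{thm:main}
Let $P$ be any principal $\rG$-bundle over $(X,\omega,J)$. Then $P$ has smooth connections $A_0$ with $\Lambda F_{A_0}=0$. For each such connection there are $J_n\in\cJ(\omega)$ and DT-instantons $(A_n,u_n)$ for $(\omega,J_n)$ such that:
\begin{itemize}
\item $(J_n,A_n,u_n)\to(J,A_0,0)$ in $C^0$;
\item $A_n$ is irreducible and $\delbar_{A_n}^*u_n\neq0$;
\item $H^2_i=0$ at $(A_n,u_n)$ for every $i$ with $d_i(P)\geq0$.
\end{itemize}
\end{theorem}
\begin{proof}
By proposition \ref{prop:primitive} such connections exist, and we may assume that $A_0$ is irreducible. Proposition \ref{prop:gluing} gives a smooth controllable twisted DT-instanton as close to $(A_0,0)$ as we wish. It has $F_A^{0,2}\neq0$ and its Higgs field generates somewhere. By lemma \ref{lem:open} its connection is irreducible.

These properties are open in $W^{1,p}\times L^p$. By proposition \ref{prop:unobstructed} we may therefore also assume that, for each $i$, one of $H^1_i$ and $H^2_i$ vanishes. When $d_i(P)\geq0$ this forces $H^2_i=0$. Now apply proposition \ref{prop:untwist}. The connections it produces converge in $W^{1,p}$. So they are eventually irreducible, and the $(0,2)$-part of their curvature is eventually nonzero. By \eqref{eq:DT1}, this part is $\delbar^*_{A_n}u_n$.
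\end{proof}

\begin{proof}[Proof of theorems \ref{thm:existence} and \ref{thm:approx}]
Only the converse statements remain. An irreducible unobstructed solution has $d(P)=\dim H^1\geq0$. If $(A_n,u_n)\to(A_0,0)$ uniformly, then $F_{A_n}\to F_{A_0}$ as distributions. The operator $\Lambda$ does not depend on the almost complex structure, so \eqref{eq:DT2} gives $\Lambda F_{A_0}=0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:CY}]
By proposition \ref{prop:primitive} there are $N$ connections on $P$ with $\Lambda F=0$ for which the norms $\|F\|_{L^2}$ are distinct and greater than $N$. Together they form a connection on the $\rG^N$-bundle $P\times_X\dots\times_XP$. A DT-instanton on this bundle is an $N$-tuple of DT-instantons on $P$ for the same almost complex structure. All the $d_i$ vanish because $c_1(X)=0$. So theorem \ref{thm:main} gives $N$-tuples of irreducible unobstructed solutions. For large $n$ their members are inequivalent by lemma \ref{lem:open}, and have $\|F\|_{L^2}>N$ by weak lower semicontinuity. By the implicit function theorem they persist, with these properties, on a $C^1$-neighbourhood of $J_n$.
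\end{proof}

\begin{remark}
The convergence of the $J_n$ in theorem \ref{thm:approx} cannot be improved to $C^1$. If the $J_n$ are merely bounded in $C^1$, then \eqref{eq:frame} shows that $\delbar_{A_n}^*u_n\to0$ as distributions. In that case $F_{A_0}^{0,2}=0$.
\end{remark}

\begin{example}
Let $(X,\omega,J)$ be a Calabi-Yau threefold with a Ricci-flat K\"ahler metric, and let $P$ be an $\SU(2)$-bundle with $c_2(P)\cdot[\omega]<0$. Irreducible DT-instantons for $J$ are HYM \cite[section 3]{BO}, so the Bogomolov inequality shows that $P$ has none. By corollary \ref{cor:CY}, it has as many unobstructed ones as we like for suitable almost K\"ahler structures arbitrarily $C^0$-close to $J$.
\end{example}

\begin{example}
On $\C P^3$ with the Fubini-Study form, the $\SU(2)$-bundle with $c_2=k$ has $d(P)=16k-6$. For every integer $k$, it carries an irreducible DT-instanton for some compatible almost complex structure. It carries an irreducible unobstructed one for some such structure exactly when $k\geq1$.
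\end{example}

\appendix

\section{Unique continuation modulo gauge}

We prove the statement used at the end of section \ref{sec:unobstructed}. The argument is the logarithmic convexity method of Agmon and Nirenberg \cite{AN}, applied in a radial gauge as is customary in gauge theory.

\begin{proposition}\label{prop:UC}
Let $(c,b)$ be a smooth twisted DT-instanton whose Higgs field generates at $x_0$. If $\psi\in\ker\cL$ is smooth and $\psi=d_c\xi$ near $x_0$, then $\psi\in\im d_c$.
\end{proposition}
\begin{proof}
Fix $\rho$ less than the injectivity radius. We claim that any solution of $d_c\xi=\psi$ on a small ball about a point $x$ extends to $B_\rho(x)$. Granting this, the germ at $x_0$ can be continued along every path. Two local solutions differ by a parallel section commuting with $u$, and such a section vanishes near $x_0$. So the continuation has no monodromy and defines a global solution.

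To prove the claim, let $t$ be the distance from $x$. Extend $\xi$ along radial geodesics so that $v=\psi-d_c\xi$ has no $dt$-component. Then $\cL v=0$, and $v=0$ for small $t$. Trivialize $P$ and $\Lambda^{0,3}$ over the ball, and regard $v=(a,\Psi)$ as a path of data on $S^5$. It satisfies
$$\del_tv=M_tv+O(|v|).$$
Here $M_t$ is obtained from the field $\cX$ of section \ref{sec:unobstructed} by dropping the bracket, and replacing $F$ by $da$ and $\nabla\Phi$ by $d\Psi$.

Since $\cL\oplus d_c^*$ is elliptic, $M_t\oplus d^*$ has injective symbol on $S^5$. Also $M_t$ annihilates exact $1$-forms. Applying the elliptic estimate to $\Psi$ and the coclosed part of $a$ gives
$$\|da\|+\|d\Psi\|\leq C(\|M_tv\|+\|v\|),$$
where the norms are $L^2$ norms on the sphere of radius $t$. The constant is uniform on compact subintervals of $(0,\rho)$. It follows that
$$\|(\del_tM_t)v\|\leq C(\|M_tv\|+\|v\|).$$
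The formula for $\cX$ shows that $M_t$ is symmetric, up to terms of order zero, for the pointwise norm $|a|^2+2|\Psi|^2$. We replace $M_t$ by its symmetric part, which preserves the evolution equation and these estimates.

Suppose $v\neq0$ on $(t_0,t_1]$ and $v(t_0)=0$. On this interval put
$$n(t)=\frac{\langle M_tv,v\rangle}{\|v\|^2},\qquad s(t)=\frac{\|M_tv-nv\|}{\|v\|}.$$
Differentiating, and including the variation of the inner product in the error terms, we find
$$(\log\|v\|)'=n+O(1),\qquad n'\geq2s^2-C(s+|n|+1)\geq-C'(1+|n|).$$
The second inequality shows that $n$ is bounded above on $(t_0,t_1]$. By the first, $\|v\|$ is bounded away from zero there. This contradicts $v(t_0)=0$, so $v=0$ on $B_\rho(x)$.
\end{proof}

\end{document}
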